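\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}
\title{A Short Proof of Two Bounds on Cycle Covers of Graphs with Minimum Degree Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaiser, Kr\'al', Lidick\'y, Nejedl\'y and \v S\'amal proved that a bridgeless graph with $m$ edges can be covered by three cycles of total length at most $34m/21\approx 1.619m$ if it is cubic, and at most $44m/27\approx 1.630m$ if its minimum degree is at least three. We give one short argument that yields $34m/21$ in both cases. It simplifies a proof of Song and Zhu, and it needs no splitting theorem, no reduction of loops or parallel edges, and no classification of circuits by their lengths.
\end{abstract}

\section{Introduction}
\label{sec-intro}

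A {\em cycle} is a subgraph in which every vertex has even degree. A family of cycles whose union contains all the edges of a graph is a {\em cycle cover}, and its {\em length} is the sum of the numbers of edges of its members. Alon and Tarsi~\cite{AT} conjectured that length $7m/5$ can be achieved in every bridgeless graph with $m$ edges. By a result of Jamshy and Tarsi~\cite{JT}, their conjecture implies the Cycle Double Cover Conjecture, which was proved in 2026 (see~\cite{Oum}).

For arbitrary bridgeless graphs, the bound $5m/3$ was obtained in~\cite{AT} and by Bermond, Jackson and Jaeger~\cite{BJJ}. Better constants are known when there are no vertices of degree two. Fan~\cite{Fan94} proved the bound $44m/27$ for cubic graphs. Kaiser, Kr\'al', Lidick\'y, Nejedl\'y and \v S\'amal~\cite{KKLNS} extended it to graphs with minimum degree three and lowered it to $34m/21$ for cubic graphs, in both cases with covers by three cycles. Further improvements are due to Fan~\cite{Fan17}, Kompi\v sov\'a and Luko\v tka~\cite{KL} and, for cubic graphs, Luko\v tka~\cite{Luk}. The work closest to ours is that of Song and Zhu~\cite{SZ}. They settled a conjecture from~\cite{Fan17} on $4$-flows and deduced the bound $29m/18+n_2/18$, where $n_2$ is the number of vertices of degree two. Theirs is the simplest proof that we know of a result implying both theorems of~\cite{KKLNS}.

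We prove both theorems at once, assuming only Edmonds' description of the perfect matching polytope and Jaeger's $4$-flow theorem. We find a spanning cycle $F$ with at least $2m/3$ edges, and two covers by three cycles whose lengths are at most
$$2m-\frac{|F|}{2}-\frac{k}{2}\qquad\mbox{and}\qquad m+\frac{|F|}{2}+3k\;,$$
where $k$ is the number of components of $F$. Averaging with weights $6/7$ and $1/7$ cancels $k$ and gives $34m/21$.

The bound is not new, and relative to~\cite{SZ} we offer a shorter proof along the same outline, not a different method. Contracting a large cycle and applying Jaeger's theorem goes back to~\cite{BJJ}. The two covers and the idea of averaging them come from~\cite{Fan94,KKLNS,Fan17}, and the longest segment argument in Lemma~\ref{lm-exchange} is due to Song and Zhu. The simplifications are the following.
\begin{itemize}
\item The proofs in~\cite{KKLNS,SZ} rely on Fleischner's splitting theorem~\cite{Fle} and first dispose of parallel edges or loops. We only expand the vertices to trees, which is elementary and makes $F$ spanning automatically.
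\item Both papers count the components of $F$ of each length, and~\cite{SZ} sorts these counts modulo four. Our two estimates involve only $m$, $|F|$ and $k$.
\item The lemma of Song and Zhu concerns flows on a circuit. We reduce it to showing that one intersection does not always have the same size, and in this form it applies directly to every component of $F$, whether or not it is a circuit.
\end{itemize}
Unlike~\cite{SZ}, we do not treat vertices of degree two.

Section~\ref{sec-prelim} contains the notation and the auxiliary lemmas. The two covers are constructed in Section~\ref{sec-main}, where we also recover the constant $29/18$.

\section{Preliminaries}
\label{sec-prelim}

Graphs are finite, need not be connected, and may have loops and parallel edges. A loop adds two to the degree of its vertex. We identify subgraphs with their edge sets and write $A+B$ for the symmetric difference, so a sum of cycles is a cycle. A {\em circuit} is a connected $2$-regular subgraph. The {\em components} of a cycle $F$ are those of the subgraph formed by its edges; each of them is a non-empty cycle with an Euler tour. We call $F$ {\em spanning} if every vertex is incident with an edge of $F$.

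For a set $S$ of vertices, the {\em edge-cut} $\delta(S)$ consists of the edges with exactly one end in $S$. A graph is {\em bridgeless} if no edge-cut has size one, or equivalently, if every edge lies in a circuit. The graph $G/A$ arises from $G$ by contracting the edges of $A$ and keeping all the others, even if they become loops. Its edge-cuts are precisely the edge-cuts of $G$ disjoint from $A$.

These are the two results that we use without proof.

\begin{theorem}[Edmonds~\cite{Edm}]
\label{thm-edmonds}
Suppose that the edges of a loopless graph have non-negative weights such that $\delta(S)$ has total weight exactly one when $|S|=1$, and at least one when $|S|$ is odd. Then the weight vector is a convex combination of characteristic vectors of perfect matchings.
\end{theorem}

\begin{theorem}[Jaeger~\cite{Jae}]
\label{thm-jaeger}
A graph with no edge-cut of size one or three has a nowhere-zero ${\mathbb Z}_2^2$-flow, that is, its edge set is the union of two cycles.
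\end{theorem}

Cycles can be lifted from a contracted graph in the usual way.

\begin{lemma}
\label{lm-lift}
Let $F$ be a cycle of a graph $G$. Every cycle $D_0$ of $G/F$ equals $D\setminus F$ for some cycle $D$ of $G$.
\end{lemma}

\begin{proof}
Regard $D_0$ as a subgraph of $G$. Its vertices of odd degree lie on $F$, and each component of $F$ contains an even number of them. Pair them up within the components. Let $D$ be the sum of $D_0$ and of paths in $F$, one joining each pair.
\end{proof}

\subsection{Expanding vertices}

The following standard construction takes the place of vertex splitting.

\begin{lemma}
\label{lm-expand}
Every bridgeless graph $G$ with minimum degree at least three can be obtained from a bridgeless cubic graph $G^*$ by contracting a forest.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of degree at least four, and take a circuit through $v$. Two of the ends of edges at $v$ belong to this circuit. Move one of these two, together with one end not belonging to the circuit, to a new vertex $v'$, and add the edge $vv'$. The circuit extends through $vv'$, so $vv'$ is not a bridge. Any other bridge would survive the contraction of $vv'$, so there is none.

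The vertex $v'$ has degree three, and the degree of $v$ has dropped by one. Repeating this step, we reach a bridgeless cubic graph in which each vertex of $G$ has been replaced by a tree of new edges.
\end{proof}

\subsection{Large spanning cycles}

We can now find the cycle on which both covers are built.

\begin{lemma}
\label{lm-cycle}
Let $G$ be a bridgeless graph with $m$ edges and minimum degree at least three. There are cycles $F$, $X$ and $Y$ of $G$ such that $F$ is spanning, $|F|\ge 2m/3$, and $X\cup Y$ contains all the edges outside $F$.
\end{lemma}

\begin{proof}
Let $G^*$ be given by Lemma~\ref{lm-expand}; being cubic and bridgeless, it has no loops. In $G^*$, the numbers $|S|$ and $|\delta(S)|$ have the same parity, so $|\delta(S)|\ge 3$ whenever $|S|$ is odd. By Theorem~\ref{thm-edmonds}, there is a random perfect matching of $G^*$ containing each edge with probability $1/3$. It meets each edge-cut of size three at least once, by parity, and exactly once on average. Hence, it always meets such a cut exactly once. Fix an outcome $P$ that contains at most $m/3$ of the edges of $G$, and set $F=E(G)\setminus P$. Then $|F|\ge 2m/3$.

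Consider a vertex $v$ of $G$, and suppose that the corresponding tree of $G^*$ has $s$ vertices. Their degrees in $G^*\setminus P$ add up to $2s$. If $t$ edges of the tree are not in $P$, then the degree of $v$ in $F$ is $2s-2t$. This number is even, and it is positive since $t\le s-1$. So $F$ is a spanning cycle.

An edge-cut of $G/F$ is an edge-cut of $G^*$ contained in $P$, and thus its size is neither one nor three. By Theorem~\ref{thm-jaeger}, two cycles cover $G/F$. Lemma~\ref{lm-lift} turns them into $X$ and $Y$.
\end{proof}

\subsection{Exchange Lemma}

If $C$ is a cycle, then each of its edges is missed by exactly one of the four unions $X'\cup Y'$ with $X'\in\{X,X+C\}$ and $Y'\in\{Y,Y+C\}$. One of them therefore misses at most a quarter of $C$. The next lemma, a version of~\cite[Lemma~2.1]{SZ}, makes this inequality strict. Call two pairs of cycles $(X,Y)$ and $(X',Y')$ {\em $C$-equivalent} if $(X\cup Y)\setminus C=(X'\cup Y')\setminus C$.

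\begin{lemma}[Exchange Lemma]
\label{lm-exchange}
Let $C$ be a connected cycle with $\ell\ge 1$ edges in a graph $G$. Every pair of cycles of $G$ is $C$-equivalent to a pair $(X,Y)$ with $|C\setminus(X\cup Y)|<\ell/4$.
\end{lemma}

\begin{proof}
It suffices to find a $C$-equivalent pair $(X,Y)$ with $|X\cap C|\ne\ell/2$. Indeed, after replacing $X$ by $X+C$ if necessary, we then have $|C\setminus X|<\ell/2$, and one of $Y$ and $Y+C$ contains at least half of $C\setminus X$.

Let $v_0e_1v_1\ldots e_\ell v_\ell$ be an Euler tour of $C$, where $v_0=v_\ell$. Among the $C$-equivalent pairs, choose $(X,Y)$ so that $X$ contains the longest possible initial segment $e_1,\ldots,e_j$. Since $X$ may be replaced by $X+C$, we have $j\ge 1$. If $j=\ell$, we are done. Otherwise, $X$ contains $e_j$ but not $e_{j+1}$. Replacing $Y$ by $X+Y$ if necessary, which does not change $X\cup Y$, we may assume that $Y$ also contains exactly one of $e_j$ and $e_{j+1}$.

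We claim that $Y\setminus C$ contains a path $P$, possibly without edges, from $v_j$ to $v_i$ for some $i\in\{1,\ldots,\ell\}\setminus\{j\}$. This is clear if $v_j=v_i$ for such an index $i$. If not, then $v_j$ has degree two in $C$, and so it has odd degree in $Y\setminus C$. Its component in $Y\setminus C$ contains another vertex of odd degree. That vertex lies on $C$ because $Y$ is a cycle, and the claim follows.

Let $Q=\{e_{j+1},\ldots,e_i\}$ if $i>j$, and $Q=\{e_{i+1},\ldots,e_j\}$ if $i<j$. Then $P+Q$ is a cycle; set $X'=X+P+Q$. The pair $(X',Y)$ is $C$-equivalent to $(X,Y)$, since $P\subseteq Y$ and $Q\subseteq C$. If $i>j$, then $X'$ contains $e_1,\ldots,e_{j+1}$, contrary to the choice of $(X,Y)$. Hence, $i<j$, and $Q$ is a non-empty subset of $X$. It follows that $|X'\cap C|<|X\cap C|$, so one of these two numbers differs from $\ell/2$.
\end{proof}

\section{Graphs with minimum degree three}
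\label{sec-main}

As $34/21<44/27$, the next theorem contains both results of~\cite{KKLNS}.

\begin{theorem}
\label{thm-main}
Every bridgeless graph $G$ with $m$ edges and minimum degree at least three can be covered by at most three cycles of total length at most $34m/21$.
\end{theorem}

\begin{proof}
Let $F$ be the cycle from Lemma~\ref{lm-cycle}, let $k$ be the number of its components, and let $M=E(G)\setminus F$. Call a pair of cycles $(X,Y)$ {\em admissible} if $M\subseteq X\cup Y$. By the same lemma, an admissible pair exists. Each of the two covers uses its own admissible pair.

\medskip
{\bf The first cycle cover.}
Starting with any admissible pair, apply Lemma~\ref{lm-exchange} to the components of $F$ one after another. No application changes which edges outside the current component are covered. We obtain an admissible pair $(X,Y)$ that misses $z_C\le(|C|-1)/4$ edges of each component $C$.

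Consider the cycles
$$X+F,\qquad Y+F,\qquad X+Y+F\;.$$
Every edge of $X\cup Y$ lies in exactly two of $X$, $Y$ and $X+Y$. Hence, the displayed cycles cover each edge of $M$ twice, each edge of $F\cap(X\cup Y)$ once, and each remaining edge of $F$ three times. They form a cycle cover of length
\begin{equation}
L_1=2m-|F|+2\sum_C z_C\;\le\;2m-\frac{|F|}{2}-\frac{k}{2}\;.
\label{eq-first}
\end{equation}

{\bf The second cycle cover.}
Now choose an admissible pair $(X,Y)$ with $|X\cap M|$ minimum. Adding components of $F$ to $Y$ changes nothing on $M$, so we may assume that $Y$ contains at most half of the edges of each component.

The set $X\cap Y\cap M$ contains no circuit of $G/F$. Otherwise, Lemma~\ref{lm-lift} would lift this circuit to a cycle $D$ of $G$, and $(X+D,Y)$ would be an admissible pair contradicting the minimality. The same argument for the admissible pair $(X,X+Y)$ shows that $(X\setminus Y)\cap M$ contains no circuit of $G/F$. Since $F$ is spanning, $G/F$ has $k$ vertices. Each of the two sets therefore has at most $k$ edges.

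Consider the cycles
$$X,\qquad X+F,\qquad Y\;.$$
An edge of $F$ is covered twice if it lies in $Y$, and once otherwise. An edge of $M$ is covered once, twice or three times according as it lies in $Y\setminus X$, $X\setminus Y$ or $X\cap Y$. So we have a cycle cover of length
\begin{equation}
L_2=m+|Y\cap F|+|(X\setminus Y)\cap M|+2\,|X\cap Y\cap M|\;\le\;m+\frac{|F|}{2}+3k\;.
\label{eq-second}
\end{equation}

By (\ref{eq-first}), (\ref{eq-second}) and $|F|\ge 2m/3$, the shorter of the two covers has length at most
$$\frac{6L_1+L_2}{7}\le\frac17\left(13m-\frac{5|F|}{2}\right)\le\frac17\left(13m-\frac{5m}{3}\right)=\frac{34m}{21}\;.\qedhere$$
\end{proof}

The same two covers also give the constant $29/18$ of~\cite{SZ} for graphs with minimum degree at least three. Write $|C|=4z_C+t$ with $t\ge 1$. Then
$$10z_C+\left\lfloor |C|/2\right\rfloor+3=12z_C+\lfloor t/2\rfloor+3\le 3|C|\;.$$
Using $|Y\cap C|\le\lfloor|C|/2\rfloor$ in (\ref{eq-second}) and summing over the components, we get $5L_1+L_2\le 11m-2|F|\le 29m/3$. Thus, one of the covers has length at most $29m/18$.

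\end{document}
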